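\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Kre\u\i n Factorization by the Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici and Timotin factored every analytic self-map of the upper
half-plane into a Kre\u\i n product and a self-map which is positive on each
interval where it is real and analytic. We give a short proof of their
theorem, with all of its assertions. The proof uses the minimum principle and
Schwarz reflection. It needs no integral representation of the map and no
almost everywhere boundary values.
\end{abstract}
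\maketitle

\section{Introduction}

Let $\Cp$ be the open upper half-plane, let $\Rh=\mathbb{R}\cup\{\infty\}$ be
its boundary in the Riemann sphere, and let $\cH$ be the class of analytic
functions on $\Cp$ with nonnegative imaginary part. A theorem of M.~G.
Kre\u\i n \cite[Theorem 27.2.1]{levin} expresses a real meromorphic function
in $\cH$ as a product of fractional linear factors, one for each interval on
which the function is negative. Chalendar, Gorkin, and Partington \cite{cgp}
considered functions with finitely many essential singularities. The general
result is due to Bercovici and Timotin \cite[Theorem 4.2]{bt}: dividing any
nonzero $f\in\cH$ by the corresponding product $k$ leaves a function $g\in\cH$
which has no new singularities and is positive on its set $\Omega(g)$ of real
analyticity. Moreover, $\Omega(g)$ cannot be enlarged to another open set by
adding a set of measure zero, and the singular set of $f$ is the union of
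those of $k$ and $g$.

The proof in \cite{bt} removes the factors one at a time, by a calculation
with the Nevanlinna representation, and passes to the limit. The properties of
$g$ are then obtained from a study of the zeros and singularities of $k$, and
from a theorem of Hru\v s\v c\"ev and Vinogradov on Cauchy transforms of
singular measures, itself derived there from a theorem of Letac. We replace
all of these steps by one comparison: $f$ is analytic and negative on an open
set $O\subset\Rh$ exactly when $\arg f(z)$ is never less than the angle under
which $O$ is seen from $z$. One implication gives a two-sided estimate for
$\arg g$, and the other turns this estimate into the required properties
of~$g$. The zeros and poles of $k$, and the points where they accumulate, never
have to be examined. The precise statement is Theorem~\ref{thm:main}.

The ingredients are classical. Arguments of factors are read as angles in the
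proof of Kre\u\i n's theorem in \cite{levin}, and the exponential formula for
$k$ in Section~2 is taken from \cite{bt}. The closest earlier method is that of
Aronszajn and Donoghue \cite{ad}, who represent $\log f$ as an integral against
the density $\xi(t)=\pi^{-1}\arg f(t+i0)$; see \cite[Theorem 2.4]{gt}, and the
proof of \cite[Theorem 3.2(v)]{gt} for the meromorphic case. In those terms our
comparison is the familiar fact that $f$ is analytic and negative on $O$
exactly when $\xi=1$ almost everywhere on $O$. For a single interval it is also
equivalent to known divisibility criteria; see \cite[Section 3]{hw}. Stating it
inside the half-plane lets us dispense with the representation theorem and with
the existence of $\xi$, since the usual minimum principle argument for harmonic
measure suffices. The contribution of this note is the deduction of the whole
factorization theorem from this comparison.

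\section{Kre\u\i n Products}

Following \cite{bt}, we attach a function $p_J$ to each nonempty connected open
set $J\subset\Rh$. For real numbers $b<a$, put
\[
p_{(b,a)}(z)=\frac{|i-b|}{|i-a|}\cdot\frac{z-a}{z-b},\qquad
p_{(-\infty,a)}(z)=\frac{z-a}{|i-a|}.
\]
Put $p_J=-1/p_I$ if $J=\Rh\setminus\overline{I}$ for one of these intervals
$I$, and $p_J=-1$ if $J$ omits at most one point of $\Rh$. The \emph{Kre\u\i n
product} of an open set $O\subset\Rh$ is $k_O=\prod_Jp_J$, where $J$ runs over
the components of $O$. In particular, $k_\varnothing=1$.

For a Borel set $E\subset\Rh$ and $z\in\Cp$, write
\[
v_E(z)=\int_E\frac{1+tz}{t-z}\cdot\frac{dt}{1+t^2},\qquad
\omega_E(z)=\Im v_E(z)=\int_E\frac{\Im z}{|t-z|^2}\,dt.
\]
The function $v_E$ is analytic, so the angle $\omega_E$ is harmonic. For fixed
$z$, the map $E\mapsto\omega_E(z)$ is a positive measure of total mass $\pi$
which vanishes on sets of Lebesgue measure zero.

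\begin{prop}\label{prop:angle}
Let $E\subset\Rh$ be closed and let $O\subset\Rh$ be open.
\begin{enumerate}
\item If $x\in\Rh\setminus E$, then $\omega_E(z)\to0$ as $z\to x$.
\item The product $k_O$ converges to $e^{v_O}$, locally uniformly in $\Cp$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel $(1+tz)/(t-z)$ is finite and jointly continuous for $t\in\Rh$ and
$z\ne t$ in the Riemann sphere, and it is real when $z\in\Rh$. Hence $v_E$ has
a real limit at $x$, which is (1).

The integrand of $v_E$ equals $1/(t-z)-t/(1+t^2)$, so integration gives
$e^{v_J}=p_J$ for $J=(b,a)$. Letting $b\to-\infty$ and then $a\to+\infty$, we
get the same identity for $(-\infty,a)$ and for $\mathbb{R}$. Thus
$e^{v_{\mathbb{R}}}=-1$, and the remaining cases follow by taking complements.
Finally, the kernel is bounded when $z$ stays in a compact subset of $\Cp$, so
the sum of $v_J$ over the components of $O$ converges locally uniformly to
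$v_O$.
\end{proof}

\section{The Argument}

A nonzero function $f\in\cH$ either is a real constant or maps $\Cp$ into
$\Cp$, by the open mapping theorem. It therefore has an analytic logarithm
\[
\log f=\log|f|+i\arg f,\qquad 0\le\arg f\le\pi.
\]
The function $-1/f$ is also in $\cH$, and $\arg(-1/f)=\pi-\arg f$.

Let $\Omega(f)$ be the open set of points of $\Rh$ near which $f$ has an
analytic continuation that is real on $\Rh$. Put
$\sigma(f)=\Rh\setminus\Omega(f)$ and
\[
\Gamma(f)=\{x\in\Omega(f):f(x)<0\},\qquad P(f)=\{x\in\Omega(f):f(x)>0\}.
\]
The last two sets are open, and $P(f)=\Gamma(-1/f)$. (In \cite{bt}, $\sigma(f)$
is introduced as the closed support of the Nevanlinna measure of $f$, the
linear term counting as a mass at $\infty$. This is the same set, by Stieltjes
inversion; see \cite[Theorem 2.2 and Lemma 2.5]{gt}. That description will not
be needed.)

We use two textbook results.

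\smallskip
\noindent\emph{The minimum principle} \cite[Section X.1]{conway}. If $u$ is
harmonic in $\Cp$ and $\liminf_{z\to x}u(z)\ge0$ for every $x\in\Rh$, then
$u\ge0$.

\smallskip
\noindent\emph{The reflection principle} \cite[Theorem 11.14]{rudin}. If $h$ is
analytic in $\Cp$ and $\Im h$ tends to $0$ at every point of an open set
$O\subset\Rh$, then $h$ continues analytically across $O$, with real values on
$O$. At $\infty$ this is applied in the coordinate $-1/z$.

\begin{lem}\label{lem:compare}
Let $f\in\cH$ be nonzero and let $O\subset\Rh$ be open. Then
\begin{enumerate}
\item $O\subset\Gamma(f)$ if and only if $\omega_O\le\arg f$ in $\Cp$;
\item $O\subset P(f)$ if and only if $\arg f\le\pi-\omega_O$ in $\Cp$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $O\subset\Gamma(f)$, and let $K\subset O$ be compact. At a point
of $O$ we have $\arg f\to\pi$, while $\omega_K\le\pi$. At any other point of
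$\Rh$ we have $\omega_K\to0$ by Proposition~\ref{prop:angle}(1), while
$\arg f\ge0$. The minimum principle gives $\arg f-\omega_K\ge0$. Letting $K$
increase to $O$, we obtain $\omega_O\le\arg f$.

Suppose now that $\omega_O\le\arg f$, so that
$0\le\pi-\arg f\le\omega_{\Rh\setminus O}$. By
Proposition~\ref{prop:angle}(1), the imaginary part of $h=\log f-i\pi$ tends to
$0$ at every point of $O$. By reflection, $h$ is analytic and real on $O$, and
so $f=-e^h$ is analytic and negative there. This proves (1), and (2) is (1)
applied to $-1/f$.
\end{proof}

\section{Factorization}

An open set $U\subset\Rh$ is called \emph{Lebesgue regular} if it contains
every open set $O\subset\Rh$ for which $O\setminus U$ has Lebesgue measure
zero. We can now prove the theorem of Bercovici and Timotin.

\begin{thm}\label{thm:main}
Let $f\in\cH$ be nonzero. Then $g=f/k_{\Gamma(f)}$ belongs to $\cH$, and
\begin{enumerate}
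\item $\sigma(g)\subset\sigma(f)$;
\item $g>0$ on $\Omega(g)$;
\item $\Omega(g)$ is Lebesgue regular;
\item $\Omega(f)=\Omega(k_{\Gamma(f)})\cap\Omega(g)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:compare} gives
$\omega_{\Gamma(f)}\le\arg f\le\pi-\omega_{P(f)}$. The zeros of $f$ in
$\Omega(f)$ are isolated, hence countable, and so
$\omega_{\Gamma(f)}+\omega_{P(f)}=\omega_{\Omega(f)}$. Therefore
\begin{equation}\label{eq:estimate}
0\le\arg f-\omega_{\Gamma(f)}\le\pi-\omega_{\Omega(f)}.
\end{equation}
Since $g=\exp(\log f-v_{\Gamma(f)})$ by Proposition~\ref{prop:angle}(2), this
shows that $g$ is a nonzero function in $\cH$, and that the middle term of
\eqref{eq:estimate} is $\arg g$. By Lemma~\ref{lem:compare}(2), the upper bound
in \eqref{eq:estimate} means that
\begin{equation}\label{eq:positive}
\Omega(f)\subset P(g).
\end{equation}
This proves (1). It also shows that $k_{\Gamma(f)}=f/g$ is analytic and real on
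$\Omega(f)$, so that $\Omega(f)\subset\Omega(k_{\Gamma(f)})\cap\Omega(g)$. The
reverse inclusion holds because $f=k_{\Gamma(f)}g$, and (4) follows.

Next, $\omega_{\Gamma(g)}\le\arg g\le\arg f$, so Lemma~\ref{lem:compare}(1)
gives $\Gamma(g)\subset\Gamma(f)$. But $g$ is positive on $\Gamma(f)$ by
\eqref{eq:positive}. Hence $\Gamma(g)=\varnothing$ and $g/k_{\Gamma(g)}=g$.
Applying \eqref{eq:positive} with $g$ in the role of $f$, we obtain
$\Omega(g)\subset P(g)$, which is (2).

Finally, let $O$ be an open set such that $O\setminus\Omega(g)$ has measure
zero. Then
\[
\omega_O\le\omega_{\Omega(g)}=\omega_{P(g)}\le\pi-\arg g,
\]
and Lemma~\ref{lem:compare}(2) yields $O\subset P(g)=\Omega(g)$. This
proves~(3).
\end{proof}

The estimate \eqref{eq:estimate} can be written as
$0\le\arg g\le\omega_{\sigma(f)}$. It is implicit in \cite[Theorem 5.1]{bt},
where it comes as a consequence of the factorization. By itself it gives the
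extension of Kre\u\i n's theorem found in \cite[Corollary 4.3]{bt}.

\begin{cor}
If $f\in\cH$ is nonzero and $\sigma(f)$ is a Lebesgue null set, then
$f=|f(i)|\,k_{\Gamma(f)}$.
\end{cor}

\begin{proof}
Here $\omega_{\sigma(f)}=0$, so $\arg g=0$ and $g$ is a positive constant. The
constant is $|f(i)|$ because $|p_J(i)|=1$ for every $J$.
\end{proof}

When $f$ is real and meromorphic in $\mathbb{C}$, the set $\sigma(f)$ is
countable, and the corollary is Kre\u\i n's product formula.

\begin{thebibliography}{9}

\bibitem{ad}
N. Aronszajn and W. F. Donoghue, Jr., \emph{On exponential representations of
analytic functions in the upper half-plane with positive imaginary part},
J. Analyse Math. \textbf{5} (1956/57), 321--388.

\bibitem{bt}
H. Bercovici and D. Timotin, \emph{Factorizations of analytic self-maps of the
upper half-plane}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 649--660.
Results are numbered as in arXiv:1205.1067.

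\bibitem{cgp}
I. Chalendar, P. Gorkin, and J. R. Partington, \emph{Determination of inner
functions by their value sets on the circle}, Comput. Methods Funct. Theory
\textbf{11} (2011), 353--373.

\bibitem{conway}
J. B. Conway, \emph{Functions of One Complex Variable}, 2nd ed., Springer, New
York, 1978.

\bibitem{gt}
F. Gesztesy and E. Tsekanovskii, \emph{On matrix-valued Herglotz functions},
Math. Nachr. \textbf{218} (2000), 61--138; arXiv:funct-an/9712004.

\bibitem{hw}
S. Hassi and H. L. Wietsma, \emph{Products of generalized Nevanlinna functions
with symmetric rational functions}, arXiv:1312.7248.

\bibitem{levin}
B. Ya. Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr.,
vol.~150, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{rudin}
W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York,
1987.

\end{thebibliography}

\end{document}
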